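# A Provably Secure Ising Spin Cryptosystem at the Shannon Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study public-key cryptosystems whose ciphertext consists of products of spins, each reversed independently with a fixed probability $p$. For every $p<1/2$ we construct one that operates at any rate below the Shannon capacity. Its security is reduced to learning parity with noise in dimension $n$ at noise rate $n^{-\gamma}$, for any $\gamma\in(2/3,1)$. If the known algorithms for that problem are essentially optimal, attacks on an $M$-bit ciphertext need time $\exp(M^{1-\gamma-o(1)})$, an exponent arbitrarily close to $1/3$. A variant encrypts and decrypts in quasi-linear time. We also show that keys decrypted by belief propagation on locally tree-like graphs can always be told apart from random matrices.

---

Cryptosystems based on error-correcting codes are among the main alternatives to number-theoretic ones. In McEliece's design [1], the sender applies a public linear map and adds noise that only the key holder can remove. Kabashima, Murayama and Saad (KMS) [2] gave this design the form of an Ising spin system, with a public matrix $G=B^{-1}A$, sparse private factors, a constant corruption rate $p$, and decryption by belief propagation (BP). Their rate is limited by a spinodal point short of Shannon's bound, and their security argument treats $G$ as a random dense matrix. It was later noted that $A$ and $B$ can be found in polynomial time [3]. The modified key $B^{-1}AD$, with $D$ dense, also has no security proof.

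Proofs are available for related systems, usually from the problem of learning parity with noise (LPN). Alekhnovich's system [4] and its descendants [5] use a corruption rate that vanishes with the system size. The constant-noise systems of Yu and Zhang [6] and of Agrawal *et al.* [7] admit quasi-polynomial attacks. Hair and Sahai [8] recently reached security $\exp(n^c)$ at constant noise, for some $c>0$. They assume hardness of sparse noisy equations together with a new planted-hypergraph conjecture, and their basic ciphertext carries one bit.

In this Letter we obtain a constant corruption rate, the optimal transmission rate and subexponential security together, from low-noise LPN alone. The main step is a linear encoding that converts noise of any fixed rate into noise weak enough for the key holder to remove, yet strong enough to contain an LPN instance.

All vectors and matrices are Boolean, with arithmetic mod 2. In the spin representation $(-1)^x$, each row of a matrix specifies a product of spins. The ciphertext is

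$$
J=G\xi+G'\rho+\zeta . \tag{1}
$$

Here $\xi$ is the $N$-bit plaintext, $G$ and $G'$ are public, and the $M$ bits of $\zeta$ are independently 1 with probability $p$. The vector $\rho$ is a short padding of uniform bits, as in [9]; without it anyone could test a guessed plaintext. We take $p$ rational.

The problem $\mathrm{LPN}(n,m,\eta)$ is to distinguish $(F,F\sigma+t)$ from $(F,f)$. The $m\times n$ matrix $F$ and the vectors $\sigma,f$ are uniform, and the bits of $t$ are independently 1 with probability $\eta$. An algorithm's advantage is the difference between its acceptance probabilities in the two cases.

Security is meant in the chosen-plaintext sense. An attacker sees the public key, names two plaintexts, and receives the encryption of a randomly chosen one. The attacker has advantage $a$ if it identifies the choice with probability $1/2+a$. Our main result is the following.

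> *Fix $p\in(0,1/2)$ and $\gamma\in(2/3,1)$, and put $\eta=1/\lceil n^\gamma\rceil$. Let $G_0$ generate any linear code of length $M_0$ and dimension $N$, with a decoder whose block error probability at corruption rate $p$ is at most $P_e$. For all large $n$ there is a cryptosystem of the form (1), with $M=M_0+O(n\ln n)$ and $O(n\ln n)$ padding bits, such that:*
>
> *(i) decryption fails with probability at most $P_e+\exp[-\Omega(n^\gamma)]$, over the key, padding and noise;*
>
> *(ii) an attack with running time $\tau$ and advantage $a$ gives an algorithm for $\mathrm{LPN}(n,M_0+O(n),\eta)$ with running time $\tau+M^{O(1)}$ and advantage at least $\Omega(a/n)-O(2^{-n})$.*

Implied constants depend only on $p$ and $\gamma$. We first construct the encoding of a single bit, then the keys, and then treat the authorised and unauthorised users in turn.

Consider a bit $x$ sent as $v=xc+V\rho+\zeta$, where $c\ne0$ and $V$ are fixed and $\rho$ is uniform. Let $Q$ be the distribution of $v$ when $x=0$. The unordered pair $\omega=\{v,v+c\}$ has probability $Q(v)+Q(v+c)$ for either value of $x$. Let $v_\omega$ be its more probable member under $Q$, with ties broken by a fixed rule, and write $v=v_\omega+yc$. Then $v$ is equivalent to $(\omega,y)$, and

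$$
\Pr(y\ne x\mid\omega)=\frac1{1+e^{h}},\qquad h=\ln\frac{Q(v_\omega)}{Q(v_\omega+c)} . \tag{2}
$$

Thus $h$ is the magnitude of the log-likelihood ratio, or local field, on $x$. The error probability $\delta$ of $y$ satisfies

$$
\delta\le z\equiv\Big\langle\frac1{\cosh(h/2)}\Big\rangle=\sum_v\sqrt{Q(v)Q(v+c)} .
$$

If $x$ is sent several times independently, the values of $z$ multiply, and the total $h$ is at most the sum of the individual ones.

The authorised user needs $\delta$ to be small. Security needs $h$ to be small, since an attacker can see which bits are reliable and use only those. We reconcile the two by combining repetition with splitting into random shares. These operations are familiar from other work on reshaping noisy channels [10]; here they must be tuned to an extremal ratio between $\ln z$ and $\langle h\rangle$.

Put $\Lambda=\ln[(1-p)/p]$, choose an integer $\Delta$, and let $r=\Delta^2$. An $r$-fold repetition with $j$ corrupted bits has $h=\Lambda|r-2j|$, and its parameter is $z_r=[4p(1-p)]^{r/2}$. The probability that $j=(r-\Delta)/2$, which gives $h=\Lambda\Delta$, is

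$$
\phi=\beta\,z_r\,e^{\Lambda\Delta/2},\qquad \beta=2^{-r}\binom{r}{(r-\Delta)/2}=\Theta(1/\Delta), \tag{3}
$$

where the last estimate is Stirling's formula.

A *cell* splits $x$ into $k=\lceil\Delta/\phi\rceil$ shares, uniform subject to having sum $x$, and repeats each share $r$ times. Posterior magnetisations of independent spins multiply, so $\tanh(h/2)=\prod_i\tanh(h_i/2)$. This gives

$$
h\le\min_i h_i,\qquad \frac1{\cosh(h/2)}\le\sum_i\frac1{\cosh(h_i/2)} .
$$

The second inequality follows from $1-\prod_i t_i^2\le\sum_i(1-t_i^2)$ for $0\le t_i\le1$, and subadditivity of the square root.

Except with probability $(1-\phi)^k\le e^{-\Delta}$, some share has $h_i=\Lambda\Delta$. In all cases $h\le\Lambda r$. A cell therefore has

$$
\langle h\rangle\le\mu\equiv\Lambda\Delta(1+\Delta e^{-\Delta}),\qquad
z\le kz_r\le\frac{2\Delta}{\beta}\,e^{-\Lambda\Delta/2}. \tag{4}
$$

The prefactor $2\Delta/\beta$ is $O(\Delta^2)$. Hence, for every $\kappa<1/2$, a sufficiently large constant $\Delta$ gives $z\le e^{-\kappa\mu}$.

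Since $\gamma>2/3$, we have $\gamma/2>1-\gamma$, and can fix $\kappa<1/2$ and $\nu<\gamma$ with $\kappa\nu>1-\gamma$. A *carrier* of $x$ consists of $g=\lfloor\nu\ln n/\mu\rfloor$ independent cells, so its length is $O(\ln n)$. It satisfies

$$
\delta=o\Big(\frac1{n\eta}\Big),\qquad \Pr\Big(h>\ln\frac{1-\eta}{\eta}\Big)=o(1). \tag{5}
$$

The first bound holds because $\delta\le e^{-\kappa\mu g}=O(n^{-\kappa\nu})$. For the second, the sum of the cell fields has mean at most $\nu\ln n$ and variance $O(\ln n)$. The threshold is $\gamma\ln n+o(1)$, so Chebyshev's inequality applies. Cells have constant size, and $y$, $v_\omega$ and $h$ are all efficiently computable.

The keys use the LPN trapdoor of [4,5] to convey a short seed, which then masks the codeword, as in [11]. Let $E$ be an $m\times2n$ generator matrix, with $m=\Theta(n)$, whose decoder corrects any $bm$ errors in linear time for a constant $b>0$. Such codes are given in [12].

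The private key is an $m\times3n$ matrix $T$ whose entries are independently 1 with probability $\eta$. The public key consists of uniform matrices $X$ and $P$, of dimensions $3n\times2n$ and $M_0\times2n$, and the matrix

$$
Y=TX+E .
$$

The sender draws a uniform seed $s$ of $2n$ bits and transmits

$$
J_1=\big[\text{carriers of the bits of }Xs\text{ and }Ys\big]+\zeta_1,\qquad
J_2=G_0\xi+Ps+\zeta_2 . \tag{6}
$$

This has the form (1), with $\rho$ made up of $s$ and the random shares. The length of $J_1$ is $O(n\ln n)$.

The authorised user reads $y$ from each carrier, obtaining $y_1=Xs+e_1$ and $y_2=Ys+e_2$. By (2), the bits of $e_1$ and $e_2$ are independent of one another, of the key and of $s$. Each is 1 with probability $\delta$. The private key gives

$$
Ty_1+y_2=Es+Te_1+e_2 . \tag{7}
$$

We use Chernoff's bound in the following form: a sum of independent bits with mean at most $u/6$ reaches $u$ with probability at most $2^{-u}$.

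By (5), the weight $|e_1|$ has mean $3n\delta=o(1/\eta)$. It is therefore below $b/(12\eta)$, except with probability $2^{-b/(12\eta)}$. Given such an $e_1$, the bits of $Te_1+e_2$ are independent. Each is 1 with probability at most $\eta|e_1|+\delta\le b/6$, for large $n$. Fewer than $bm$ of them are 1, except with probability $2^{-bm}$.

Decoding (7) thus returns $s$. The user then forms $J_2+Ps=G_0\xi+\zeta_2$ and applies the decoder of $G_0$. This proves (i).

For the unauthorised user we change the experiment in two steps, ending with a ciphertext independent of $\xi$. Let $\epsilon$ be the largest advantage attained by the LPN algorithms constructed below. Each runs the attacker once and accepts if its guess is correct.

The first step replaces $Y$ by a uniform matrix. Take $3n$ samples $(F,f)$. Except with probability $2^{-2n}$, the matrix $F$ has rank $n$. Choose the columns of $X$ to be a uniformly random basis of the $2n$-dimensional space orthogonal to the columns of $F$. By symmetry, $X$ is uniform among matrices of full rank, and so is within variation distance $2^{-n}$ of uniform.

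If $f=F\sigma+t$, then $f^{\mathsf T}X=t^{\mathsf T}X$, which is distributed as a row of $TX$. If $f$ is uniform, then $f^{\mathsf T}X$ is uniform and independent of $X$. Use this vector, plus the $i$th row of $E$, as the $i$th row of $Y$. Generate earlier rows uniformly and later rows as in the real key. Encryption needs only the public key, so the rest of the experiment can be simulated. Replacing the $m$ rows one at a time changes the attacker's success probability by at most $m[\epsilon+O(2^{-n})]$.

The second step starts from uniform $X,Y,P$ and replaces $J_2$ by a uniform vector. Take $3n+m+M_0$ samples $(F_i,f_i)$. First draw $\omega$ for every carrier, which is possible because its distribution does not depend on the bit carried. Call a carrier *exposed* if $h>\ln[(1-\eta)/\eta]$.

By (5), the mean number of exposed carriers is $o(n)$. There are at most $n$ of them, except with probability $2^{-n}$, in which case we abort. Choose the rows of $X$ and $Y$ belonging to exposed carriers uniformly. Their common kernel has dimension at least $n$, so there is a $2n\times n$ matrix $U$ of rank $n$ that they all annihilate. Draw a uniform $2n$-bit vector $s_0$, and label each exposed row $w$ with the bit $ws_0$.

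Assign a separate sample to every other row $w$ of $X,Y,P$. Choose $w$ uniformly subject to $wU=F_i$, and label it with $ws_0+f_i$. Since $F_i$ is uniform and $U$ has full column rank, the whole key is uniform and independent of the pairs $\omega$.

Suppose that $f=F\sigma+t$, and put $s=s_0+U\sigma$. This seed is uniform and independent of the key, the pairs $\omega$, and $t$. Exposed rows have the exact label $ws$, and the others have the label $ws+t_i$.

The required error probability is $1/(1+e^h)$ for a carrier and $p$ for a row of $P$. For large $n$, it is at least $\eta$ on every unexposed row. We reach it by reversing labels independently: an error probability $\eta_0$ becomes $\eta_1\ge\eta_0$ after reversal with probability $(\eta_1-\eta_0)/(1-2\eta_0)$. These probabilities are rational and can be sampled with negligible error.

For a carrier with resulting label $y$, output $v_\omega+yc$. Add $G_0\xi$ to the labels of $P$ to obtain $J_2$. By (2), this reproduces the distribution (6).

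If instead $f$ is uniform, the labels of $P$ are uniform and independent of the key and of $J_1$. The ciphertext is then independent of $\xi$, and the attacker succeeds with probability $1/2$. Adding the two steps gives

$$
a\le(m+1)\,[\epsilon+O(2^{-n})], \tag{8}
$$

which proves (ii). Applying the same steps to the task of guessing a random bit of a uniform plaintext bounds the expected overlap $N^{-1}\sum_i(-1)^{\xi_i+\hat\xi_i}$ of the attacker's estimate by twice the right-hand side of (8).

We now choose parameters. For every fixed rate below $1-H_2(p)$, where $H_2$ is the binary entropy, there are linear codes with linear-time encoding and decoding and exponentially small $P_e$ [13]. Take one as $G_0$ and set $n=\lfloor M_0/\ln^2M_0\rfloor$. Then $M/M_0\to1$, so the cryptosystem attains every rate below capacity. Shannon's converse excludes higher rates.

Polynomial hardness of LPN now gives security against all polynomial-time attacks. The best known algorithms in this regime take time $\exp[\Theta(\eta n)]$ [14]. If, for some $c_0>0$, time $\exp(c_0\eta n)$ cannot achieve advantage $\exp(-c_0\eta n)$, then attacks with non-negligible advantage require time $\exp(M^{1-\gamma-o(1)})$.

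With this choice the product $Ps$ has nearly quadratic cost. For speed, take instead $n=\lceil M_0^\alpha\rceil$ with $0<\alpha<1/24$. Cut $G_0\xi$ into $\ell=n^{11}$ equal pieces, padding with zeros if necessary. Send each piece by (6), with a fresh seed and the same key, where $P$ now has $\lceil M_0/\ell\rceil$ rows. The proof of (ii) applies to any vector in place of $G_0\xi$, so treating the pieces one at a time multiplies (8) by $\ell$. The second term in (i) is also multiplied by $\ell$.

The masks together form $O(M_0/\ell^2)$ products of an $\ell\times2n$ matrix with a $2n\times\ell$ matrix. Since $2n\le\ell^{0.1}$, Coppersmith's algorithm computes each in $\ell^2(\ln\ell)^{O(1)}$ operations [15]. Handling the seeds costs $O(\ell n^2)=o(M)$. Encryption and decryption therefore take $M(\ln M)^{O(1)}$ operations. The ciphertext is only $o(\sqrt M)$ bits longer than the unprotected codeword. The key has $o(M)$ bits beyond the description of $G_0$, whereas the KMS key has $MN$.

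The matrix in (6) has visible structure. We next show why one cannot instead rely on BP with a key that looks random, as assumed in [2,3]. Let $G$ be any $M\times N$ key with $N/M\ge R$ for a fixed $R>0$, and let $d$ be the smallest number of its rows that sum to zero.

If $d=O(\ln M)$, the key is recognisable in polynomial time, by the usual search for short parity checks [14,16]. Choose $\lfloor N/2\rfloor$ rows at random and test them for linear dependence. They contain a given set of $d$ rows with probability at least $(R/3)^d=M^{-O(1)}$. For a uniform matrix, they are dependent with probability at most $2^{-N/2}$. Polynomially many trials distinguish the two cases.

Suppose now that the receiver runs BP from zero messages, on any system of parity checks satisfied by all the words $G\xi$. The checks may involve unbiased hidden spins. Suppose also that the neighbourhood used to estimate bit $j$ is a tree containing $S$ messages, counting received bits as messages. We may assume $d\ge2$. With $\theta=(1-2p)^2$, we claim that

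$$
\Pr(\text{BP reverses the received bit }j)\le(S+1)\,\theta^{d/2-1}. \tag{9}
$$

Let $q$ denote the mean square magnetisation of a message. On a tree, messages are exact posteriors from independent observations, and $q$ does not depend on the word sent. At a check, $q=\prod_iq_i$.

At a spin, $q\le\sum_iq_i$, as in the reconstruction problem on trees [17]. Indeed, two inputs with magnitudes $m_1,m_2$ agree in sign with probability $(1+m_1m_2)/2$. Their combination therefore has mean square

$$
\frac{m_1^2+m_2^2-2m_1^2m_2^2}{1-m_1^2m_2^2}\le m_1^2+m_2^2 ,
$$

the case $m_1=m_2=1$ being trivial.

Give each message a weight $w$. A received bit has weight 1, and a zero initial message has weight $\infty$. Weights add at checks, and the minimum is taken at spins. A finite weight $w$ expresses the spin as a product of $w$ distinct uncorrupted ciphertext spins in its subtree. If $S'$ messages lie below a given one, then by induction

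$$
q\le\theta^w+S'\theta^{d/2}. \tag{10}
$$

Received bits have $q=\theta$, and zero messages have $q=0$. At a check, (10) follows from $\prod_i\min(1,u_i+u_i')\le\prod_iu_i+\sum_iu_i'$ for $0\le u_i\le1$ and $u_i'\ge0$. At a spin it is trivial if $w=0$. Otherwise at most one input has weight below $d/2$, since two would give a nonempty relation among fewer than $d$ rows. Every other input has $\theta^{w_i}\le\theta^{d/2}$, and summing proves (10).

The combined message from the checks to bit $j$ has weight at least $d-1\ge d/2$, so its $q$ is at most $(S+1)\theta^{d/2}$. It can reverse the received bit only if its magnitude is at least $1-2p$. Markov's inequality gives (9).

Consequently, if $S$ is polynomial in $M$ and BP corrects even one bit with inverse-polynomial probability, then $d=O(\ln M)$ and the key is recognisable.

The system recommended by KMS starts BP from a small bias and needs a separate argument. Its matrix $A$ has two ones per row and at least three per column, so its rows are the edges of a graph with a cycle of length $O(\ln N)$. The indicator $u$ of that cycle satisfies $u^{\mathsf T}A=0$. For any invertible $B$ with bounded row weight, $u^{\mathsf T}B$ is nonzero, has weight $O(\ln N)$, and annihilates $B^{-1}AD$. The modified key of [3] is thus also recognisable in polynomial time. This test does not recover the private key, but it shows that the public one cannot be modelled as a random dense matrix.

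We close by comparing the construction with earlier ones. Relative to [2,3], it raises the rate to capacity and replaces the analysis of a surrogate ensemble by a reduction that covers every efficient chosen-plaintext attack. Relative to [6,7], it raises security at constant corruption from quasi-polynomial to subexponential. Relative to [8], it needs no planting conjecture, has an explicit exponent, and attains the optimal rate. A sender allowed nonlinear operations could simply encode the output of any cryptosystem; the result here is that linear operations and independent noise suffice.

There are three drawbacks. First, the assumption is low-noise LPN, at a lower noise rate than Alekhnovich's $n^{-1/2}$. It is not known to follow from the assumptions of [6–8], and we do not obtain encryption from the hardness of constant-noise LPN. Second, the security is subexponential, whereas [2] conjectured exponential security. Third, the cells can be very large, so the result is asymptotic and we make no claim of practicality.

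The threshold $2/3$ cannot be lowered by choosing a better fixed cell. Let $\lambda$ be a cell's signed log-likelihood ratio in favour of the true bit. Jensen's inequality gives $z=\langle e^{-\lambda/2}\rangle\ge e^{-\langle\lambda\rangle/2}$. For $g$ copies, the field concentrates at $g\langle\lambda\rangle$, while Cramér's theorem gives $\delta=z^{g+o(g)}$. The second condition in (5) therefore forces $\delta\ge\eta^{1/2+o(1)}$, and the first then requires $\gamma\ge2/3$. Equation (4) approaches this limit for every $p$.

In summary, a ciphertext made of spin products with a constant corruption rate can be decrypted up to the Shannon limit while remaining secure under low-noise LPN. It remains open whether an encoding of a different kind can reach the noise rate $n^{-1/2}$, and with it security $\exp(M^{1/2-o(1)})$.

---

[1] R. J. McEliece, DSN Progress Report **42-44**, 114 (1978).

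[2] Y. Kabashima, T. Murayama and D. Saad, Phys. Rev. Lett. **84**, 2030 (2000).

[3] N. S. Skantzos, D. Saad and Y. Kabashima, "Analysis of common attacks in LDPCC-based public-key cryptosystems," arXiv:cond-mat/0305172.

[4] M. Alekhnovich, "More on average case vs approximation complexity," FOCS 2003.

[5] N. Döttling, J. Müller-Quade and A. C. A. Nascimento, ASIACRYPT 2012; E. Kiltz, D. Masny and K. Pietrzak, PKC 2014.

[6] Y. Yu and J. Zhang, "Cryptography with auxiliary input and trapdoor from constant-noise LPN," CRYPTO 2016.

[7] S. Agrawal, S. Saha, N. I. Schwartzbach, A. Vanukuri and P. N. Vasudevan, "$k$-SUM in the sparse regime," CRYPTO 2024.

[8] I. M. Hair and A. Sahai, "Expanding codes with polynomial stretch," arXiv:2604.10479.

[9] R. Nojima, H. Imai, K. Kobara and K. Morozov, Des. Codes Cryptogr. **49**, 289 (2008).

[10] I. Damgård, J. Kilian and L. Salvail, EUROCRYPT 1999; A. Sahai and S. Vadhan, J. ACM **50**, 196 (2003); E. Arıkan, IEEE Trans. Inf. Theory **55**, 3051 (2009).

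[11] H. Gilbert, M. Robshaw and Y. Seurin, "How to encrypt with the LPN problem," ICALP 2008; M. Christ and S. Gunn, "Pseudorandom error-correcting codes," arXiv:2402.09370, Sec. 6.2.

[12] D. A. Spielman, IEEE Trans. Inf. Theory **42**, 1723 (1996).

[13] V. Guruswami and P. Indyk, IEEE Trans. Inf. Theory **51**, 3393 (2005).

[14] E. Prange, IRE Trans. Inf. Theory **8**, S5 (1962); R. Canto Torres and N. Sendrier, PQCrypto 2016.

[15] D. Coppersmith, SIAM J. Comput. **11**, 467 (1982); see also R. Williams, "Nonuniform ACC circuit lower bounds," J. ACM **61**, 2 (2014).

[16] C. Monico, J. Rosenthal and A. Shokrollahi, "Using low density parity check codes in the McEliece cryptosystem," ISIT 2000.

[17] W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. **10**, 410 (2000).
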